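# A Macaulay theorem for nonpure complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the $h$-triangles of sequentially Cohen–Macaulay complexes by explicit inequalities that can be checked in polynomial time. The conditions given by Adiprasito, Björner and Goodarzi turn out not to be sufficient, and no conditions comparing a bounded number of pure skeleta at a time can characterize these triangles. We also determine the possible pairs ($h$-triangle, Betti table) when the Stanley–Reisner ideal is componentwise linear. In characteristic zero we prove sharp upper bounds for all graded Betti numbers in terms of the $h$-triangle. As applications we characterize the Betti tables of componentwise linear ideals and, in characteristic zero, the sectional matrices of graded ideals.

## 1. Introduction

Fix a field $K$. A *complex on $[n]$* is a nonempty family $\Delta\ne 2^{[n]}$ of subsets of $[n]$ that is closed under taking subsets. Unused vertices are allowed, so excluding $2^{[n]}$ loses nothing. We write $I_\Delta$ for the Stanley–Reisner ideal and $\Delta^*$ for the Alexander dual. The complex is *shifted* if replacing a vertex of a face by a larger vertex outside that face always gives a face.

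Let $\dim\Delta=d-1$. For $0\le i\le d$, the faces of cardinality $i$ generate a *pure skeleton*, whose $h$-vector we denote by $(\tilde h_{i,0},\dots,\tilde h_{i,i})$. The complex is *sequentially Cohen–Macaulay* (SCM) if all its pure skeleta are Cohen–Macaulay. Its *$h$-triangle* is
$$h_{i,j}=\tilde h_{i,j}-\sum_{\ell\le j}\tilde h_{i+1,\ell}\qquad(0\le j\le i\le d),\tag{1}$$
where $\tilde h_{d+1,\ell}=0$.

### Previous results

The Macaulay–Stanley theorem says that the $h$-vectors of Cohen–Macaulay complexes are the M-sequences [S]. Björner and Wachs [BW] asked for the nonpure analogue, and Duval [D] reduced the question to shifted complexes.

An equivalent problem is to describe the Betti tables of componentwise linear ideals. Herzog, Sharifan and Varbaro [HSV] gave necessary conditions and separate sufficient conditions, and solved the problem in three variables. The case of linear resolutions is due to Murai; see [HSV, Proposition 2.3].

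The strongest statement I know of is the main theorem of Adiprasito, Björner and Goodarzi [ABG, §4], which asserts a complete characterization. **Its sufficiency part is false**, as we show in Section 2. All references to [ABG] are to the arXiv text.

Sharp upper bounds for the Betti numbers of $I_\Delta$ are known in terms of the $f$-vector [AHH2, MH], which is a coarser invariant than the $h$-triangle.

### New results

A *word* is a finite sequence of integers, called letters. Let $a=(a_1\ge\dots\ge a_N)$. We say that $a$ *fits* a word $V=(v_1,v_2,\dots)$ if $V$ has at least $N$ letters and $a_r<v_r$ for all $r\le N$. In that case we define a word made of $N$ *blocks*:
$$E(V,a)=(a_1+1,\dots,v_1\mid a_2+1,\dots,v_2\mid\cdots\mid a_N+1,\dots,v_N).$$
Each block is a run of consecutive integers.

Let $n>d$. A *triangle* is an array $h=(h_{i,j})_{0\le j\le i\le d}$ of nonnegative integers with $h_{d,0}=1$ and $h_{i,0}=0$ for $i<d$. Entries outside this range are zero. The $h$-triangle of every SCM complex has this form, by (F1) and (F2) below. Put
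$$H_{i,j}=\sum_{k\ge i}h_{k,j},\qquad N_j=\sum_i h_{i,j}.$$
Let $\mathbf a_j=(a_{j,1}\ge\dots\ge a_{j,N_j})$ list each integer $i$ exactly $h_{i,j}$ times.

**The test.** Start with the one-letter word $W_0=(n)$. Column $j$ *passes* if $\mathbf a_j$ fits $W_j=(w_{j,1},w_{j,2},\dots)$. If it does, put
$$W_{j+1}=E(W_j,\mathbf a_j),\qquad \psi_j(m)=\sum_{r\le m}(w_{j,r}-a_{j,r})\quad(0\le m\le N_j).$$

**Theorem A.** For a triangle $h$, the following are equivalent.

1. $h$ is the $h$-triangle of an SCM complex on $[n]$.
2. $h$ is the $h$-triangle of a shellable complex on $[n]$.
3. $h$ is the $h$-triangle of a shifted complex on $[n]$.
4. Every column passes.
5. Successively for $j=0,\dots,d-1$, one has
$$H_{i,j+1}\le\psi_j(H_{i,j})\qquad(0\le i\le d).$$

If only row $d$ is nonzero, subtracting $d$ from every letter turns $W_1,W_2,\dots$ into prefixes of $(1,2,3,\dots)$, $(1\mid1,2\mid1,2,3\mid\cdots)$, and so on. Then $\psi_j(m)$ is Macaulay's $m^{\langle j\rangle}$ for $j\ge1$, and Theorem A is the Macaulay–Stanley theorem.

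The next theorem prescribes the Betti table as well. Given a finitely supported integer table $\beta=(\beta_{i,i+j})_{i,j\ge0}$, define integers $b_{j,t}$ by
$$\sum_i\beta_{i,i+j}\,y^i=\sum_{t\le n}b_{j,t}(1+y)^{n-t}.$$

**Theorem B.** Let $h$ be a triangle. There is an SCM complex $\Delta$ on $[n]$ with $h$-triangle $h$, such that $I_\Delta$ is componentwise linear with Betti table $\beta$, if and only if the following procedure never fails. Start with $W_0^\beta=(n)$. For $j=0,1,\dots$:

1. For every $t$, require that $b_{j,t}\ge0$ and that $t$ occurs at least $b_{j,t}$ times in $W_j^\beta$. Delete the last $b_{j,t}$ occurrences of each $t$, and call the remaining word $V_j$.
2. Require that every deleted letter is larger than all retained letters to its right.
3. Require that $V_j$ has exactly $N_j$ letters and that $\mathbf a_j$ fits $V_j$. Put $W^\beta_{j+1}=E(V_j,\mathbf a_j)$.

In that case $\Delta$ can be chosen shifted.

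By (F4) below, Theorem B also characterizes the pairs $(h(\Delta),h(\Delta^*))$ with both $\Delta$ and $\Delta^*$ SCM.

**Theorem C.** Let $\operatorname{char}K=0$. Every SCM complex $\Delta$ on $[n]$ with $h$-triangle $h$ satisfies
$$\beta_{i,i+j}(I_\Delta)\le\sum_{r>N_j}\binom{n-w_{j,r}}{i}\qquad\text{for all }i,j.$$
A single shifted complex with $h$-triangle $h$ attains all these bounds.

The words $W_j$ can be exponentially long, but they need not be written down.

**Theorem D.** The conditions of Theorem A can be decided in time polynomial in the size of $(n,h)$, with $n$ and all entries of the triangle written in binary.

The applications to ideals are in Section 7.

### Facts used

We may assume that $K$ is infinite. Write $\Delta^e$ and $\Delta^s$ for the exterior and symmetric algebraic shiftings of $\Delta$. Both are shifted complexes, the second being defined in characteristic zero.

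- **(F1)** Shifted complexes are shellable, and shellable complexes are SCM. Let $\sigma(F)$ be the longest final segment of $[n]$ contained in $F$. For shifted $\Delta$, the number $h_{i,j}$ counts the facets $F$ with $|F|=i$ and $|F\setminus\sigma(F)|=j$. See [BW], [S] and [ABG, §2].
- **(F2)** If $\Delta$ is SCM, then $h(\Delta^e)=h(\Delta)$ [D]. For every $\Delta$ one has $(\Delta^e)^*=(\Delta^*)^e$ [HT, Lemma 1.1].
- **(F3)** For shifted $\Delta$, one has $\beta_{i,i+j}(I_\Delta)=\sum_G\binom{\max G-j}{i}$, summed over the minimal nonfaces $G$ of size $j$ [AHH1].
- **(F4)** $\Delta$ is SCM if and only if $I_{\Delta^*}$ is componentwise linear [HH1]. In that case, by [HRW, Proposition 12] in the form given in [G, §7],
$$\sum_i\beta_{i,i+t}(I_{\Delta^*})y^i=\sum_j h_{n-t,j}(\Delta)(1+y)^j.$$
- **(F5)** In characteristic zero, $\beta_{i,j}(I_\Delta)\le\beta_{i,j}(I_{\Delta^s})$ [AHH2]. If $\Delta$ is SCM, then $h(\Delta^s)=h(\Delta)$ [G, §5].

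Our induction is modelled on the usual proof of Macaulay's theorem by slicing along the last variable; compare also [MP]. Choosing new generators lexicographically appears in [HSV, Proposition 2.9] under an additional hypothesis. The main new step is Lemma 4, which shows that a greedy choice is always optimal.

## 2. The earlier criterion is not sufficient

The theorem of [ABG] has three conditions:

- (a) every row of $\tilde h$ is an M-sequence;
- (b) the numbers $h_{i,j}$ in (1) are nonnegative;
- (c) an inequality involving a function $\rho$, which compares row $i$ of $\tilde h$ with row $d$.

In the form used in their proof, (c) says the following. For $1\le j\le i<d$ there are integers $q^m$, indexed by the monomials $m$ of degree at most $j$ in $u_1,\dots,u_{d-i}$, such that:

- $q^m=1$ if $\deg m=j$;
- $q^m\le q^{mu_l/u_k}$ if $k<l$ and $u_k\mid m$;
- $\tilde h_{d,\ell}\le q^m$ and $\partial^\ell(q^m)\le q^{mu_k}$ if $\deg m=j-\ell<j$, where $\partial^\ell$ is Macaulay's lower shadow function;
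- $\sum_mq^m=\tilde h_{i,j}$, and $\Sigma:=\sum_{u_{d-i}\mid m}q^m$ is at most $\tilde h_{i,j-1}$.

Their statement interchanges the two subscripts of $\rho$ relative to its definition. Read literally, (c) already fails for the boundary of a tetrahedron, at $i=j=1$. Proposition 2 below applies to either reading.

**Proposition 1.** The following array satisfies (a), (b) and (c), but it is not the $\tilde h$-triangle of any simplicial complex.
$$\begin{matrix}1\\1&7\\1&6&14\\1&5&8&13\\1&4&3&4&5\\1&1&1&1&1&1\end{matrix}$$

*Proof.* For (a), the only nontrivial checks are $3^{\langle2\rangle}=4$, $4^{\langle3\rangle}=5$ and $8^{\langle2\rangle}=13$. For (b), the nonzero entries of $h$ are $h_{5,0}=\dots=h_{5,5}=1$, $h_{4,1}=2$ and $h_{3,3}=1$.

For (c), take $q^m=1$ with the exceptions listed below.

| $(i,j)$ | exceptions | $\Sigma$ | $\tilde h_{i,j-1}$ |
|---|---|---|---|
| $(i,1)$ | $q^{1}=3$ | 1 | 1 |
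| $(4,2),(4,3),(4,4)$ | none | 2, 3, 4 | 4, 3, 4 |
| $(3,2)$ | $q^{u_1}=q^{u_2}=2$ | 4 | 5 |
| $(3,3)$ | $q^{u_1^2}=q^{u_1u_2}=q^{u_2^2}=2$ | 8 | 8 |
| $(2,2)$ | $q^{u_1}=q^{u_2}=2,\ q^{u_3}=3$ | 6 | 6 |

All exceptions have degree $j-1$, so every shadow $\partial^\ell(q^m)$ equals 1. The other requirements are read off from the table.

Suppose a complex has this $\tilde h$-triangle. Its pure 4-dimensional skeleton has six vertices and six facets, so its graph is $K_6$. The pure 3-dimensional skeleton has 8 vertices and $6+3\cdot4+3=21$ edges. The pure 2-dimensional skeleton has $3+2\cdot5+8=21$ edges and $1+5+8+13=27$ triangles.

These last two skeleta therefore have the same graph. It is obtained from $K_6$ by adding two vertices and six edges. Each new vertex lies in a tetrahedron, so it has degree at least 3.

If the new vertices are not adjacent, each has three old neighbours, giving $3+3$ new triangles. If they are adjacent, they have two and three old neighbours, giving at most $1+3+2$ new triangles. So the graph has at most $20+6<27$ triangles, a contradiction. ∎

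Our test, with $n=8$, gives
$$W_1=(6,7,8),\qquad W_2=(6\mid5,6,7\mid5,6,7,8),\qquad W_3=(6),$$
and $\mathbf a_3=(5,3)$ does not fit $W_3$.

The proof in [ABG] constructs a multicomplex separately for each row. It then infers containments between these multicomplexes from (b), which only compares cardinalities. Adding further comparisons of a few rows cannot repair this.

**Proposition 2.** For every $d\ge6$ there is an array $\tilde h$ that belongs to no SCM complex, although any $d-4$ of its rows agree with the corresponding rows of the $\tilde h$-triangle of a shifted $(d-1)$-complex.

*Proof.* We use Theorem A, whose proof is independent of this section. Let $h_{d,0}=h_{3,3}=1$ and $h_{i,1}=1$ for $3\le i\le d$, with all other entries zero. Since $N_2=0<N_3$, the test fails for every $n$. This obstruction is due to Murai [HSV, Remark 2.2].

Fix $3\le k\le d-1$. Move one unit from $h_{k,1}$ to $h_{k-1,1}$, and set $h_{k,2}=1$. With $n=2d-2$, the new triangle passes:

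- $W_1$ has $d-2=N_1$ letters, all larger than $d$;
- $W_2$ begins with $d+1>k$;
- $W_3$ begins with $k+1>3$.

Row $k$ of $\tilde h$ has changed by $(0,-1,1,0,\dots)$, so its partial sums have changed by $(0,-1,0,\dots)$. This cancels the change in $h_{k-1,1}$. By (1), no other row of $\tilde h$ changes. Any $d-4$ rows avoid one of the $d-3$ choices of $k$. ∎

Each of (a), (b) and (c) involves at most two rows at a time. Hence, however $\rho$ is defined, they cannot be both necessary and sufficient.

## 3. A compression lemma for words

A set $X$ of positions in a word $V$ is *closed* if
$$q\in X,\quad p<q,\quad v_p\le v_q\quad\Longrightarrow\quad p\in X.$$
The *content* of $X$ is the multiset of its letters. Prefixes are closed. A closed set consists of the first few occurrences of each letter. Hence one closed set contains another exactly when the same is true of their contents.

A *weighted poset* is a finite poset $P$ with a function $\omega:P\to\mathbb Z$. The content of a subset is its multiset of weights. We say that $V$ *dominates* $P$ if every up-set (upward closed subset) of $P$ has the same content as some closed set of $V$.

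**Lemma 3.** Suppose $W$ dominates $M$, and let $P$ be an up-set of $M$. Let $V$ be the subword of $W$ on the closed set $X$ that has the content of $P$. Then both $W$ and $V$ dominate $P$.

*Proof.* An up-set of $P$ is an up-set of $M$. The corresponding closed set of $W$ is contained in $X$, and it is closed in $V$. ∎

We will need a counting formula. Suppose $a=(a_1\ge\dots\ge a_N)$ fits $V$, and put $c_t=\#\{r:a_r\ge t\}$. Block $r$ of $E(V,a)$ contains $t$ exactly when $r>c_t$ and $v_r\ge t$. Also $v_r>t$ for all $r\le c_t$. Writing $x_+=\max(x,0)$, we get for $p\le N$
$$\#\{\text{occurrences of }t\text{ in the first }p\text{ blocks}\}=\big(\#\{r\le p:v_r\ge t\}-c_t\big)_+.\tag{2}$$

Now let $P$ be a weighted poset, and let $a:P\to\mathbb Z$ be order-preserving with $a(R)<\omega(R)$ for all $R$. Define
$$P^a=\{(R,t):R\in P,\ a(R)<t\le\omega(R)\}.$$
Give $(R,t)$ the weight $t$. Order $P^a$ by declaring $(R,t)\le(R',t')$ when $R\le R'$ and $t\ge t'$.

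**Lemma 4.** Let $\mathbf a=(a_1\ge\dots\ge a_N)$ list the values of $a$ with multiplicity, where $N=|P|$. If $V$ dominates $P$, then:

1. $\mathbf a$ fits $V$;
2. $\#\{r\le N:v_r\ge t\}\ge\#\{R\in P:\omega(R)\ge t\}$ for all $t$;
3. $E(V,\mathbf a)$ dominates $P^a$.

*Proof.* We start with an observation.

$(\ast)$ Suppose a closed set $X$ has at least $b\ge1$ letters $\ge t$. Let $p$ be the position of the $b$-th letter $\ge t$ in $V$. Then $X$ contains every $r\le p$ with $v_r<t$, and $p\le|X|$.

Indeed, $X$ contains some $q\ge p$ with $v_q\ge t$, so closedness gives the first claim. There are $p-b$ such positions $r$, and $X$ has at least $b$ other positions. This gives the second claim.

*Part 1.* Since $P$ is an up-set of itself, $V$ has at least $N$ letters. Fix $r\le N$. The up-set $\{R:a(R)\ge a_r\}$ has at least $r$ elements, all of weight larger than $a_r$. Its closed set $X$ therefore contains a position $q\ge r$, and all letters of $X$ exceed $a_r$. If $v_r\le a_r$, closedness would give $r\in X$, a contradiction.

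*Part 2.* Let $b$ be the right-hand side. If $b\ge1$, apply $(\ast)$ to the closed set with the content of $P$. It gives $p\le N$, as required.

*Part 3.* Put $W=E(V,\mathbf a)$. Let $U$ be an up-set of $P^a$, and let $u_t$ be its number of elements of weight $t$. Define
$$B_t=\{R:a(R)\ge t\}\ \sqcup\ \{R:(R,t)\in U\}.$$
This set has $c_t+u_t$ elements, all of weight at least $t$.

Fix $t$ with $u_t>0$, and let $B$ be the up-set of $P$ generated by $B_t$. We claim that
$$\{R'\in B:\omega(R')\ge t-1\}\subseteq B_{t-1}.\tag{3}$$
Let $R'\ge R\in B_t$ with $\omega(R')\ge t-1$. If $a(R')\ge t-1$, then $R'\in B_{t-1}$. Otherwise $a(R)\le a(R')<t-1$, so $(R,t)\in U$. Then $(R',t-1)$ is an element of $P^a$ above $(R,t)$, so it lies in $U$. This proves (3).

Let $X$ be the closed set of $V$ with the content of $B$. Apply $(\ast)$ with $b=c_t+u_t$. We obtain a position $p\le|X|\le N$ such that
$$\#\{r\le p:v_r\ge t\}=c_t+u_t.$$
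The set $X$ has at least this many letters $\ge t$, and it contains every $r\le p$ with $v_r=t-1$. Together with (3), this gives
$$\#\{r\le p:v_r\ge t-1\}\le\#\{r\in X:v_r\ge t-1\}\le c_{t-1}+u_{t-1}.$$
By (2), the first $p$ blocks of $W$ contain exactly $u_t$ letters $t$ and at most $u_{t-1}$ letters $t-1$.

We can therefore define $Y$ to consist of the first $u_t$ occurrences of $t$ in $W$, for every $t$. It has the content of $U$. By what we just proved, if $q\in Y$, then $Y$ contains every earlier position with letter $w_q$ or $w_q-1$.

Finally, consecutive letters of $W$ never rise by more than 1. This is clear within a block, and between blocks $a_{r+1}+1\le a_r+1\le v_r$. So if $r<q\in Y$ and $w_r<w_q-1$, some position between $r$ and $q$ has letter $w_q-1$, and that position lies in $Y$. Induction on $w_q-w_r$ gives $r\in Y$. Thus $Y$ is closed. ∎

## 4. Shifted complexes and words

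Order the $j$-subsets of $[n]$ by comparing their increasing lists componentwise. A complex is shifted exactly when its faces of each size form an up-set.

For $R\subseteq[n]$, with $\max\emptyset=0$, define
$$\widehat R=R\cup\{\max R+1,\dots,n\},\qquad\omega(R)=|\widehat R|=|R|+n-\max R.$$
We use two ways of enlarging $R$:

- for $|R|\le t\le\omega(R)$, let $R[t]$ be $R$ together with the $t-|R|$ largest elements of $[n]$;
- for $|R|<t\le\omega(R)$, let $R*t=R\cup\{n+|R|+1-t\}$.

Every nonempty set $G$ is uniquely of the form $R*t$, with $R=G\setminus\{\max G\}$. Directly from the definitions, with $|R|=|R'|$,
$$\omega(R*t)=t,\qquad\widehat{R*t}=R[t],\qquad R*t\le R'*t'\iff R\le R'\text{ and }t\ge t'.\tag{4}$$

For a shifted complex $\Delta$, put
$$P_j=\{R\in\Delta:|R|=j,\ \widehat R\notin\Delta\}.$$
For $R\in P_j$ let $a(R)=\max\{t:R[t]\in\Delta\}$, so that $j\le a(R)<\omega(R)$. Finally put
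$$M_0=\{\emptyset\},\qquad M_{j+1}=\{R*t:R\in P_j,\ a(R)<t\le\omega(R)\}.$$
All these sets are posets weighted by $\omega$.

**Lemma 5.** Let $\Delta$ be shifted.

1. The function $a$ is order-preserving on $P_j$, and $M_{j+1}\cong P_j^a$ as weighted posets.
2. $P_j$ is an up-set of $M_j$, and $M_j\setminus P_j$ is the set of minimal nonfaces of size $j$.
3. $h_{i,j}(\Delta)=\#\{R\in P_j:a(R)=i\}$.

*Proof.* *Part 1.* Let $R\le R'$ in $P_j$, and put $t=\min(a(R),\omega(R'))$. Then $R[t]\in\Delta$ and $R[t]\le R'[t]$, so $R'[t]\in\Delta$. Since $\widehat{R'}\notin\Delta$, we have $t<\omega(R')$. Hence $a(R)=t\le a(R')$. The isomorphism follows from (4).

*Part 2.* The case $j=0$ is clear. By (4), a set $G=R*t$ of size $j\ge1$ lies in $M_j$ exactly when $R\in\Delta$ and $\widehat G\notin\Delta$. Thus $P_j=M_j\cap\Delta$, which is an up-set of $M_j$.

The other elements of $M_j$ are the nonfaces $G$ for which $G\setminus\{\max G\}$ is a face. Every $(j-1)$-subset of $G$ lies above $G\setminus\{\max G\}$, so these are exactly the minimal nonfaces.

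*Part 3.* Every $F\ne[n]$ is uniquely $R[t]$ with $t<\omega(R)$, namely with $R=F\setminus\sigma(F)$ and $t=|F|$. The set $R[t+1]$ is obtained by adding to $F$ its largest missing vertex. By shiftedness, $F$ is a facet exactly when $R[t]\in\Delta$ and $R[t+1]\notin\Delta$. This says that $R\in P_{|R|}$ and $a(R)=t$. Now apply (F1). ∎

Part 2 and (F3) give
$$\beta_{i,i+j}(I_\Delta)=\sum_{G\in M_j\setminus P_j}\binom{n-\omega(G)}{i}.\tag{5}$$

The next lemma constructs a complex from words.

**Lemma 6.** Let $h$ be a triangle. Suppose that words $Z_j$ and $V_j$, for $j\ge0$, satisfy the following:

- $Z_0=(n)$;
- $V_j$ is the subword of $Z_j$ on a closed set of $N_j$ positions;
- $\mathbf a_j$ fits $V_j$, and $Z_{j+1}=E(V_j,\mathbf a_j)$.

Then there is a shifted complex on $[n]$ with $h$-triangle $h$ for which $M_j$ has the content of $Z_j$ and $P_j$ has the content of $V_j$.

*Proof.* **Labels.** Label the position of $Z_0$ by $\emptyset$. If the $r$-th position of $V_j$ has label $R$, put $\alpha(R)=a_{j,r}$, and label the letter $t$ in block $r$ of $Z_{j+1}$ by $R*t$. Inductively, a position labelled $R$ carries the letter $\omega(R)$. So $j\le\alpha(R)<t\le\omega(R)$, and $R*t$ is defined.

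Let $\mathcal M_j\supseteq\mathcal P_j$ be the sets of labels in $Z_j$ and $V_j$. By (4) and induction, the labels are distinct, and if $G\le G'$ in $\mathcal M_j$ then $G'$ occurs no later than $G$. In particular $\alpha$ is order-preserving on $\mathcal P_j$.

**The complex.** Let $\mathcal A_0$ be the empty family, and put
$$\mathcal A_{j+1}=\{R*t:\ R\in\mathcal A_j,\ \text{ or }\ R\in\mathcal P_j\text{ and }t\le\alpha(R)\}.$$
By induction, $\mathcal A_j$ and $\mathcal M_j$ are disjoint. Put $\Delta_j=\mathcal A_j\cup\mathcal P_j$ and $\Delta=\bigcup_j\Delta_j$.

We show by induction that $\mathcal A_j$ and $\Delta_j$ are up-sets among all $j$-subsets of $[n]$. This is clear for $j=0$. Let $G=R*t\in\Delta_{j+1}$ and $G\le G'=R'*t'$. Then $R\in\Delta_j$, so $R'\in\Delta_j$. If $R'\in\mathcal A_j$, then $G'\in\mathcal A_{j+1}$. Otherwise both $R$ and $R'$ lie in $\mathcal P_j$, and there are two cases.

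- If $t'\le\alpha(R')$, then $G'\in\mathcal A_{j+1}$. This case applies whenever $G\in\mathcal A_{j+1}$, since then $t'\le t\le\alpha(R)\le\alpha(R')$.
- If $t'>\alpha(R')$, then $G\in\mathcal P_{j+1}$ and $G'\in\mathcal M_{j+1}$. The label $G'$ occurs no later than $G$, and its letter is $t'\le t$. Closedness gives $G'\in\mathcal P_{j+1}$.

This completes the induction. Deleting the largest vertex from a member of $\Delta$ gives a member of $\Delta$. Deleting any other vertex gives a set above that one. Hence $\Delta$ is closed under subsets and shifted.

**Its invariants.** If $G\in\mathcal A_j$, then $\widehat G\in\Delta$, because appending a new largest vertex takes $\mathcal A_k$ into $\mathcal A_{k+1}$.

If $G\in\mathcal M_j$, then $\widehat G\notin\Delta$. We prove this by downward induction on $j$, noting that $\mathcal M_j$ is empty for $j>n$. If $G\notin\mathcal P_j$, then $G$ itself is not in $\Delta$. If $G\in\mathcal P_j$, then $G'=G*\omega(G)$ lies in $\mathcal M_{j+1}$ and $\widehat{G'}=\widehat G$.

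It follows that $[n]\notin\Delta$ and $P_j=\mathcal P_j$. It also follows that, for $R\in P_j$ and $j<t\le\omega(R)$, the set $R[t]=\widehat{R*t}$ is a face exactly when $t\le\alpha(R)$. So $a=\alpha$ and $M_j=\mathcal M_j$. Lemma 5(3) gives $h(\Delta)=h$. ∎

## 5. Proofs of Theorems A, B and C

**Proof of Theorem A.** Statements 1, 2 and 3 are equivalent by (F1) and (F2).

*3 implies 4.* Let $\Delta$ be shifted with $h$-triangle $h$. We prove by induction that $W_j$ is defined and dominates $M_j$. This is clear for $j=0$.

If it holds for $j$, then $W_j$ dominates $P_j$ by Lemmas 3 and 5(2). By Lemma 5(3), the values of $a$ on $P_j$ are listed by $\mathbf a_j$. Lemmas 4 and 5(1) now show that column $j$ passes and that $W_{j+1}$ dominates $M_{j+1}$.

*4 implies 3.* Apply Lemma 6 with $Z_j=W_j$, and with $V_j$ the prefix of length $N_j$. We call the resulting complex $\Delta(h)$.

*4 is equivalent to 5.* Column 0 passes because $n>d$. Suppose columns $0,\dots,j$ pass. The longest prefix of $W_{j+1}$ whose letters all exceed $i$ consists of the first $H_{i,j}$ blocks, so its length is $\psi_j(H_{i,j})$. Column $j+1$ passes exactly when, for every $i$, the first $H_{i,j+1}$ letters of $W_{j+1}$ exist and exceed $i$. This is the stated inequality. Columns beyond $d$ are empty and pass automatically. ∎

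**Proof of Theorem B.** Suppose the procedure never fails. Requirement 2 says that the retained positions form a closed set. Lemma 6 therefore gives a shifted complex $\Delta$ with $h$-triangle $h$, in which $M_j\setminus P_j$ has $b_{j,t}$ elements of weight $t$. By (5), the Betti table of $I_\Delta$ is $\beta$. Both $\Delta$ and $\Delta^*$ are shifted, hence SCM, so $I_\Delta$ is componentwise linear by (F4).

Conversely, let $\Delta$ be as in the theorem. Then $\Delta$ and $\Delta^*$ are SCM. By (F2), replacing $\Delta$ with $\Delta^e$ preserves both of their $h$-triangles. By (F4), it also preserves the Betti table. So we may assume that $\Delta$ is shifted. By (5), $b_{j,t}$ is then the number of elements of weight $t$ in $M_j\setminus P_j$.

We prove by induction that $W_j^\beta$ dominates $M_j$ and has the same content as $M_j$. This is clear for $j=0$.

Assume it for $j$. The closed set with the content of $P_j$ is obtained by deleting the last $b_{j,t}$ occurrences of each $t$. Thus requirements 1 and 2 hold, and $V_j$ has the content of $P_j$. By Lemma 3, $V_j$ dominates $P_j$. Lemma 4 then gives requirement 3 and shows that $W_{j+1}^\beta$ dominates $M_{j+1}$. Both have size $\sum_{R\in P_j}(\omega(R)-a(R))$, so they have the same content. ∎

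**Proof of Theorem C.** By (F5) we may assume that $\Delta$ is shifted. In the proof of Theorem A we saw that $W_j$ dominates $M_j$ and $P_j$. Domination of $M_j$ gives
$$\#\{G\in M_j:\omega(G)\le t\}\le\#\{r:w_{j,r}\le t\}.$$
Taking complements in Lemma 4(2) gives
$$\#\{G\in P_j:\omega(G)\le t\}\ge\#\{r\le N_j:w_{j,r}\le t\}.$$
Subtracting, we obtain for every $t$
$$\#\{G\in M_j\setminus P_j:\omega(G)\le t\}\le\#\{r>N_j:w_{j,r}\le t\}.$$
The function $t\mapsto\binom{n-t}{i}$ is nonnegative and weakly decreasing for $t\le n$, so (5) yields the bound. For $\Delta(h)$, the weights on $M_j\setminus P_j$ are exactly the letters $w_{j,r}$ with $r>N_j$. Hence equality holds for all $i$ and $j$. ∎

## 6. Proof of Theorem D

Suppose columns $0,\dots,j$ pass, where $j<d$. By statement 5 of Theorem A, it suffices to compute $\psi_j(m)$ in polynomial time for a given $1\le m\le N_j$.

**Records.** The *record* of a prefix $\pi$ of $W_k$ consists of the multiplicities $x(t)$ of the letters $0\le t\le d$, together with the numbers
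$$Y_\ell=\sum_{c}\binom{c-d+\ell-1}{\ell}\qquad(0\le\ell\le d-k).$$
Here $c$ runs over the letters of $\pi$ that exceed $d$, with multiplicity. The length of $\pi$ is $|\pi|=Y_0+\sum_tx(t)$. Since $|W_k|\le n^k$, all entries of a record are at most $(2n)^d$.

Two operations can be carried out on records in polynomial time.

*Expansion.* If $|\pi|\le N_k$, let $\pi'$ consist of the first $|\pi|$ blocks of $W_{k+1}$. In the block of a letter $c>d$, the letters exceeding $d$ are $d+1,\dots,c$. Other blocks have no such letters. By (2) and the identity $\sum_{s=1}^{e}\binom{s+\ell-1}{\ell}=\binom{e+\ell}{\ell+1}$, the record of $\pi'$ is
$$x'(t)=\Big(Y_0+\sum_{s=t}^dx(s)-H_{t,k}\Big)_+,\qquad Y'_\ell=Y_{\ell+1}.$$

*Appending a run.* Appending $(a+1,\dots,\tau)$, where $a\le d$, adds 1 to $x(t)$ for $a<t\le\min(\tau,d)$. It adds $\binom{(\tau-d)_++\ell}{\ell+1}$ to $Y_\ell$.

**Ancestors.** Put $q_j=m$. For $k<j$, let $q_k$ be the number of the block of $W_{k+1}$ that contains position $q_{k+1}$.

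From the record of a prefix $\pi$ of $W_k$, we can decide whether $\pi$ contains position $q_k$, without knowing $q_k$. For $k=j$, compare $|\pi|$ with $m$. For $k<j$, the answer is yes if $|\pi|>N_k$. Otherwise it is the same as the answer for $\pi'$ and $q_{k+1}$. This takes at most $d$ expansions.

**The computation.** Let $\pi_k$ be the prefix of $W_k$ of length $q_k-1$. We compute its record and the letter $w_{k,q_k}$ for $k=0,\dots,j$. Initially $\pi_0$ is empty and $w_{0,1}=n$.

Given these data for $k<j$, we know $q_k=|\pi_k|+1$, and we read $a=a_{k,q_k}$ from the numbers $H_{i,k}$. The letter $w_{k+1,q_{k+1}}$ is the least $\tau$ with $a<\tau\le w_{k,q_k}$ such that $\pi_k'$ followed by $(a+1,\dots,\tau)$ contains position $q_{k+1}$. Binary search finds it with $O(\log n)$ tests. Then $\pi_{k+1}$ is $\pi'_k$ followed by $(a+1,\dots,\tau-1)$.

Finally,
$$\psi_j(m)=|\pi_j'|+w_{j,m}-a_{j,m}.$$
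We have used $O(d^2\log n)$ operations on records, each consisting of $O(d)$ integers with $O(d\log n)$ bits. ∎

## 7. Applications to graded ideals

The test makes sense for any finitely supported array of nonnegative integers, with rows indexed by $\mathbb Z$. Its outcome is unchanged if we add the same integer to all row indices and to the letter of $W_0$.

Call a finitely supported integer array $(m_{t,j})_{t\ge1,\ 0\le j<n}$ *admissible* if:

- its entries are nonnegative and $\sum_tm_{t,0}=1$;
- every column of the array $h_{-t,j}=m_{t,j}$ passes the test started from $W_0=(0)$.

Let $S=K[x_1,\dots,x_n]$. All ideals below are graded, nonzero and proper. We use three further facts.

- Componentwise linear ideals and strongly stable ideals of $S$ have the same set of Betti tables, in every characteristic [HSV, Proposition 2.1].
- Every strongly stable ideal has the Betti table of the Stanley–Reisner ideal of a shifted complex, possibly in more variables [HH2, Lemmas 11.2.5 and 11.2.6].
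- If a strongly stable ideal has $m_{t,j}$ minimal generators of degree $t$ with last variable $x_{j+1}$, then by [EK] its Betti numbers satisfy
$$\sum_i\beta_{i,i+t}\,y^i=\sum_jm_{t,j}(1+y)^j.\tag{6}$$

**Corollary E.** A table $(\beta_{i,i+t})_{0\le i<n,\ t\ge1}$ is the Betti table of a componentwise linear ideal of $S$ if and only if the array $m$ defined by (6) is admissible.

*Proof.* The Betti table of a componentwise linear ideal is that of $I_{\Delta^*}$ for some shifted complex $\Delta$ on some $[N]$. By (F4), $m_{t,j}=h_{N-t,j}(\Delta)$. So $m$ is admissible by Theorem A.

Conversely, let $m$ be admissible. Passing the test forces $a_{j+1,1}\le a_{j,1}$ whenever column $j+1$ is nonempty. Hence $h_{N-t,j}=m_{t,j}$ is a triangle for large $N$. Theorem A and (F4) give a componentwise linear ideal in $N$ variables with Betti table $\beta$, and therefore a strongly stable one. By (6), its generators involve only $x_1,\dots,x_n$. They generate the required ideal of $S$. ∎

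The *sectional matrix* of an ideal $I\subset S$, introduced by Bigatti and Robbiano [BR], records the Hilbert functions of all generic linear sections of $I$. For $1\le k\le n$ and $t\ge1$, its entry $s(k,t)$ is the dimension in degree $t$ of the image of $I$ modulo $n-k$ generic linear forms. Put $s(0,t)=s(k,0)=0$.

**Corollary F.** Let $\operatorname{char}K=0$. An integer array $s$ is the sectional matrix of an ideal of $S$ if and only if the array
$$m_{t,k-1}=s(k,t)-s(k-1,t)-s(k,t-1)$$
is admissible.

*Proof.* An ideal has the same sectional matrix as its reverse lexicographic generic initial ideal, which is strongly stable. For a strongly stable ideal $J$, the entry $s(k,t)$ counts the monomials of degree $t$ in $J\cap K[x_1,\dots,x_k]$. For both facts see [BR] or [BPT].

By strong stability, a monomial $u\in J$ with last variable $x_k$ is a minimal generator exactly when $u/x_k\notin J$. So the displayed difference counts the minimal generators of degree $t$ with last variable $x_k$. By Corollary E and (6), the possible arrays of these counts are exactly the admissible ones. Finally, $m$ determines $s$ by recursion. ∎
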